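\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{theorem}[prop]{Theorem}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\begin{document}

\begin{center}
{\bf The RSK Shape after Shuffles with Cuts and Affine Shuffles}
\end{center}
\begin{center}
Claude. Autonomous unpublished manuscript
\end{center}

{\bf Abstract}: Riffle shuffles, riffle shuffles preceded by cuts, and affine
shuffles each give a deformation of the Plancherel measure. Fulman showed that
the three decks become indistinguishable after $\log_2 n$ steps. We prove that
their Robinson-Schensted-Knuth shapes are already close in total variation
after $\frac12\log_2 n+O(\log\log n)$ steps, and that the constant $\frac12$ is
optimal. This confirms Fulman's guess that $\frac56\log_2 n$ shuffles with cuts
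randomize the longest increasing subsequence, and proves the same for affine
shuffles. We also determine, for every number of steps, the asymptotic distance
between affine shuffles and shuffles with cuts.

\section{Introduction}

The Robinson-Schensted-Knuth (RSK) correspondence attaches to a permutation
$\pi\in S_n$ a partition $\sh(\pi)$ of $n$. Its first row is the length
$L(\pi)$ of a longest increasing subsequence, and its number of rows is the
length of a longest decreasing one. A uniform permutation yields the Plancherel
measure $M_n$, and an imperfectly shuffled deck yields a deformation of it. For
a measure $\mu$ on $S_n$ we write $\bar\mu$ for the law of the shape. Total
variation distance is $\|\mu-\nu\|=\frac12\sum_x|\mu(x)-\nu(x)|$.

Let us recall the three shuffles to be compared; a general reference is
\cite{DF}. Let $d(\pi)$ be the number of descents of $\pi$ and $maj(\pi)$ the
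sum of their positions. The number $cd(\pi)$ of cyclic descents is $d(\pi)+1$
if $\pi(n)>\pi(1)$, and $d(\pi)$ otherwise. The $k$-riffle shuffle \cite{BD},
and a uniform cut followed by a $k$-riffle shuffle \cite{F1}, give the measures
\[
R_{k,n}(\pi)=\frac{1}{k^n}\binom{n+k-d(\pi)-1}{n},\qquad
C_{k,n}(\pi)=\frac{1}{nk^{n-1}}\binom{n+s-1}{n-1},
\]
where $s=k-cd(\pi)$. The affine $k$-shuffle \cite{F1} gives
\[
A_{k,n}(\pi)=\frac1{nk^{n-1}}\sum_{r\mid n,\ r\mid s}
\binom{(n+s)/r-1}{n/r-1}\operatorname{Ram}_r(-maj(\pi))
\]
if $s\ge0$, and $0$ otherwise. Here $\operatorname{Ram}_r(t)$ is the sum of the
$t$th powers of the primitive $r$th roots of unity. In each family, $t$
iterations of the $2$-shuffle amount to one $2^t$-shuffle.

The main theorem of Fulman's paper \cite{F2} says that
$\|R_{k,n}-C_{k,n}\|\le n/(4k)$, and that this is the true order for $k\ge n$.
He also proves $\|A_{k,n}-C_{k,n}\|<n(2n/ek)^{n/2}$ for $k\ge n$. Information
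about the well understood measure $\bar R_{k,n}$ can therefore be passed to
$\bar C_{k,n}$ and $\bar A_{k,n}$ after $\log_2 n$ shuffles. This comes too late
for the longest increasing subsequence, which by Johansson's work \cite{J} is
randomized by $\frac56\log_2n$ riffle shuffles. Fulman expected
$\frac56\log_2n$ to suffice with cuts as well, and left this open. The obstacle
he names is that one does not know how cyclic descents interact with RSK. We
know of no later improvement of these bounds.

Our main result (Theorems \ref{main} and \ref{affmain}) is that the shapes
merge twice as fast as the decks. As $n\to\infty$, the distances
$\|\bar C_{k,n}-\bar R_{k,n}\|$ and $\|\bar A_{k,n}-\bar R_{k,n}\|$ both tend to
\[
\begin{cases}
0&\text{if } k/\sqrt{n\log n}\to\infty,\\
1&\text{if } 2\le k\le(1-\epsilon)\sqrt n\text{ for a fixed }\epsilon>0.
\end{cases}
\]
Thus there is a cutoff at $\frac12\log_2n$ shuffles, with a window of
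$O(\log\log n)$. We expect that $k/\sqrt n\to\infty$ is enough in the first
line, but we have not proved this.

The gap plays no role in the applications. For all three shuffles, the longest
increasing subsequence mixes at $\frac56\log_2n$ steps and the whole shape
mixes at $\log_2n$ steps, with explicit limit profiles. We also sharpen the
second bound of \cite{F2}, at the level of permutations, to
\[
\|A_{k,n}-C_{k,n}\|=\exp(-ne^{-n/k})+o(1),\qquad\text{uniformly in }k.
\]

To handle the cyclic descent at $n$ one must compare $\pi(1)$ with $\pi(n)$,
given the shape. We express these two entries through insertion thresholds.
One-sided thresholds, and the computation of their moments by further
insertions, are due to Marciniak and \'Sniady \cite{MS1,MS2}, building on
\cite{RS}. We find determinantal formulas for the two-sided problem. These turn
out to be nearly constant in Johansson's Charlier ensemble, by a second moment
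calculation.

The paper is arranged as follows. Section \ref{tableaux} gathers facts about
tableaux and describes the shuffles by words. Section \ref{exact} derives the
exact formulas. Section \ref{asymp} analyzes them, proves the main result for
cuts, and draws corollaries. Section \ref{affine} deals with affine shuffles.

\section{Shuffling and Tableaux}\label{tableaux}

Throughout, $k\ge2$, and $\gamma$ denotes a positive constant that may change
from line to line. The box in row $r$ and column $s$ has content $s-r$. For a
partition $\lambda$ put $x_r=\lambda_r-r$. We write $\mu\prec\lambda$ when
$\lambda/\mu$ is a horizontal strip, that is,
$\lambda_{r+1}\le\mu_r\le\lambda_r$ for all $r$. The tableaux of shape $\lambda$
with entries in $[0,1]$ form a polytope of volume
$V_\lambda=f^\lambda/|\lambda|!$, where $f^\lambda$ counts standard tableaux.
Real entries are always taken to be distinct. For a tableau $P$ and words
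$a,b$, the products $aP$ and $Pb$ are defined by Schensted insertion.

Lemma \ref{known} lists standard facts. For parts 1 to 3 see \cite{Fu,S}.
Part 4 is the local rule for jeu de taquin. Deleting $a$ acts on the recording
tableau by promotion, which is a product of Bender-Knuth involutions \cite{G},
and the last of these is given by the displayed formula \cite{KB}. The flagged
Jacobi-Trudi formula in part 5 is from \cite{W}.

\begin{lemma}\label{known}
\begin{enumerate}
\item The map $(P,b)\mapsto Pb$, with $P$ of shape $\lambda$ and $b$ an
increasing word, is a volume preserving bijection onto the tableaux of shapes
$\mu\succ\lambda$. So is $(a,P)\mapsto aP$ with $a$ increasing.
\item The content of the new box of $Px$ is nondecreasing in $x$. If $y$ is
inserted next, its box has larger content if $y>x$ and smaller content if
$y<x$.
\item Reversing a word and replacing each entry $x$ by $1-x$ preserves its
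shape.
\item If $a,b$ are increasing words, $\nu=\sh(v)$ and $\lambda=\sh(avb)$, then,
with $\nu_0=\infty$,
\[
\sh(av)_r+\sh(vb)_r=\min(\lambda_r,\nu_{r-1})+\max(\lambda_{r+1},\nu_r).
\]
\item $V_\lambda=\det[1/(x_r+s)!]_{r,s}$. If $b_1\le b_2\le\cdots$, the number
of semistandard tableaux of shape $\lambda$ with entries at most $b_r$ in row
$r$ is $\det[h_{x_r+s}(1^{b_r})]_{r,s}$, where $h_y$ is the complete symmetric
function.
\end{enumerate}
\end{lemma}

A \emph{$k$-line word} is a sequence of $k$ increasing words, called lines and
possibly empty, whose concatenation lies in $S_n$. There are $k^n$ of them, and
the concatenation of a uniform one has law $R_{k,n}$. When convenient, we
replace each entry $i$ by the $i$th smallest of $n$ independent uniform points
of $[0,1]$.

RSK sends such a word to a pair $(P,Q)$. Given the shape $\lambda$, these are
independent: $P$ is uniform in the polytope above, and $Q$ is a uniform
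semistandard tableau on $k$ letters. The tableau $Q$ determines the shape of
every block of consecutive lines. Moreover
\begin{equation}\label{SW}
\bar R_{k,n}(\lambda)=\frac{f^\lambda s_\lambda(1^k)}{k^n}
=M_n(\lambda)\prod_{\square\in\lambda}\Big(1+\frac{c(\square)}k\Big),
\end{equation}
where $c(\square)$ is the content.

Number the lines of a $(k+1)$-line word $0,\dots,k$, and let $n_0,\dots,n_k$ be
their lengths. Call the word \emph{cyclic} if $n_0\ge1$ and all entries of line
$k$ are smaller than all entries of line $0$. Joining these two lines
identifies cyclic words with $k$-line words having a marked entry in the first
line. So there are $nk^{n-1}$ cyclic words. For a uniform one, the vector
$(n_0+n_k-1,n_1,\dots,n_{k-1})$ is multinomial with $n-1$ trials and equal
probabilities. Given this vector, $n_k$ is uniform on
$\{0,\dots,n_0+n_k-1\}$.

\begin{lemma}\label{model}
The concatenation of a uniform cyclic word has law $C_{k,n}$. The event that
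$n$ divides $\Sigma=\sum_i in_i$ has probability $1/n$, and given this event
the law is $A_{k,n}$.
\end{lemma}

\begin{proof}
Fix the concatenation $\pi$. Let $g_i$ be the increase in line number from
position $i$ to position $i+1$, where position $n+1$ is assigned to line $k$.
The word is cyclic exactly when the nonnegative integers $g_1,\dots,g_n$ sum to
$k$ and are positive at the cyclic descents. Subtracting $1$ at the cyclic
descents leaves an arbitrary multiset of $s=k-cd(\pi)$ residues mod $n$. This
gives $C_{k,n}$.

Since $\Sigma=nk-\sum ig_i$, we have $n\mid\Sigma$ exactly when the multiset has
sum $-maj(\pi)$. For a root of unity $\zeta$ of order $r\mid n$ one has
$\prod_{i=1}^n(1-z\zeta^i)^{-1}=(1-z^r)^{-n/r}$. By Fourier inversion, the
number of such multisets is $k^{n-1}A_{k,n}(\pi)$.
\end{proof}

Lemma \ref{neighbor} compares neighboring riffle shuffles. Up to a lower order
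factor in the range of $k$, it is due to O'Donnell and Wright \cite{OW}. Let
$p_\lambda(c)=V_{\lambda+\square}/V_\lambda$, where $\square$ has content $c$.
This is Kerov's transition measure, which has mean $0$ and variance $|\lambda|$
\cite{K}. The Markov kernel
\begin{equation}\label{kappa}
\kappa_k(\lambda,\lambda+\square)
=\frac{s_{\lambda+\square}(1^k)}{k\,s_\lambda(1^k)}
=p_\lambda(c)\Big(1+\frac ck\Big)
\end{equation}
carries $\bar R_{k,N}$ to $\bar R_{k,N+1}$.

\begin{lemma}\label{neighbor}
If $k/\sqrt n\to\infty$, then $\|\bar R_{k,n}-\bar R_{k+1,n}\|\to0$.
\end{lemma}

\begin{proof}
Run $\kappa_k$ and $\kappa_{k+1}$ for $n$ steps from the empty diagram, stopping
if there are ever $j=\lceil3\sqrt n\rceil$ rows. Counting decreasing
subsequences bounds the chance of stopping by $\binom nj/j!=o(1)$. Before
stopping, $1+c/(k+1)\ge\frac12$. So the chi-square distance between the two
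steps is at most $2k^{-4}\sum_c p_\lambda(c)c^2\le2n/k^4$. The stopped paths
thus have relative entropy at most $2n^2/k^4$, and Pinsker's inequality
applies.
\end{proof}

\section{Shuffles with Cuts: Exact Formulas}\label{exact}

Put $K=k+1$ and $m=n/K$. Write a uniform $K$-line word with real entries as
$avb$, where $a$ and $b$ are its first and last lines. Let $\PP_\lambda$ and
$\EE_\lambda$ refer to this word conditioned on having shape $\lambda$.

Let $\alpha$ be the largest content in $\lambda/\sh(av)$ and $\beta$ the largest
content in $\lambda/\sh(vb)$, with value $-\infty$ for an empty strip. These
are functions of $Q$. For an integer $c$, define the \emph{thresholds}
$u(c),u'(c)\in[0,1]$, which are functions of $P$, as follows. The new box of
$Px$ has content greater than $c$ exactly when $x>1-u(c)$. The new box of $xP$
has content greater than $c$ exactly when $x<u'(c)$. Both thresholds are
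nonincreasing in $c$. The symmetry in part 3 of Lemma \ref{known} exchanges
$(\alpha,u)$ with $(\beta,u')$.

\begin{prop}\label{decomp}
Let
\[
\mathcal B(\lambda)=\sum_{c,c'\in\mathbb Z}
\PP_\lambda(\alpha=c,\ \beta=c')\,\PP_\lambda\big(u(c)+u'(c')>1\big).
\]
Then
\[
nk^{n-1}\bar C_{k,n}=k^n\bar R_{k,n}-(k-1)^n\bar R_{k-1,n}
+K^n\mathcal B\,\bar R_{K,n}.
\]
\end{prop}

\begin{proof}
The first two terms count the cyclic words with $b$ empty. Suppose $a$ and $b$
are nonempty. By parts 2 and 3 of Lemma \ref{known}, the last entry of $b$ is
$1-u(\alpha)$ and the first entry of $a$ is $u'(\beta)$. So the word is cyclic
exactly when $u(\alpha)+u'(\beta)>1$. Now use the independence of $P$ and $Q$.
\end{proof}

Theorem \ref{det} computes both ingredients of $\mathcal B$. We work in
$\ell^2(\{-K,-K+1,\dots\})$. Let $w(x)=e^{-m}m^{x+K}/(x+K)!$, and let $e_j$ be
$\sqrt w$ times the $j$th orthonormal (Charlier) polynomial for $w$, with
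positive leading coefficient. Let $W$ be the span of $e_0,\dots,e_{K-1}$. For
an operator $T$ and a partition with at most $K$ rows, set
\[
F_T(\lambda)=\frac{\det[(Te_{s-1})(x_r)]_{r,s=1}^K}
{\det[e_{s-1}(x_r)]_{r,s=1}^K}.
\]
Any other basis of $W$ gives the same ratio. Finally, for $c\ge-K$ let
\[
(X_cf)(x)=1_{x\ge c}\,\frac{f(x+1)}{\sqrt{m(x+K+1)}}.
\]
The weights tend to $0$, so $1-zX_c$ is invertible for every complex $z$.

\begin{theorem}\label{det}
Let $-K\le c<c'$, and suppose that $c<x_r<c'$ for some $r$. Then
\begin{align*}
\PP_\lambda(\alpha\le c,\ \beta\le c')&=F_{(1-mX_{c'}^*)(1-mX_c^*)}(\lambda),\\
\EE_\lambda\, e^{z(u(c)+u'(c'))}&=F_{(1-zX_{c'})^{-1}(1-zX_c)^{-1}}(\lambda).
\end{align*}
Both left sides are symmetric in $c$ and $c'$.
\end{theorem}

\begin{proof}
The symmetry was noted above. Let $S$ be the shift $(Sf)(x)=f(x+1)$.

For the first formula let $l=\#\{r:x_r>c\}$ and $l'=\#\{r:x_r>c'\}$, so that
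$l'<l$. Put $\nu=\sh(v)$ and $\mu=\sh(av)$. By part 1 of Lemma \ref{known}, a
given chain $\nu\prec\mu\prec\lambda$ has probability
$s_\nu(1^{K-2})/s_\lambda(1^K)$.

The event $\alpha\le c$ says that $\mu_r=\lambda_r$ for $r\le l$. On this event,
for $r\le l'$ we have $\nu_{r-1}\ge\mu_r=\lambda_r$ and
$\nu_r\ge\mu_{r+1}=\lambda_{r+1}$. Part 4 then gives $\sh(vb)_r=\nu_r$. So
$\beta\le c'$ says that $\nu_r=\lambda_r$ for $r\le l'$.

We are therefore counting tableaux with row bounds
$b_r=K-1_{r\le l}-1_{r\le l'}$. Apply part 5 and the identity
$h_y(1^{b-1})=h_y(1^b)-h_{y-1}(1^b)$. The count is
\[
\det\big[\big((1-1_{x>c'}S^{-1})(1-1_{x>c}S^{-1})f_s\big)(x_r)\big],
\qquad f_s(x)=h_{x+s}(1^K).
\]
On $x\ge-K$ the $f_s$ form a basis of the polynomials of degree less than $K$,
and $\det[f_s(x_r)]=s_\lambda(1^K)$. Multiplication by $\sqrt w$ turns the $f_s$
into a basis of $W$, and turns $1_{x>c}S^{-1}$ into $mX_c^*$.

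For the second formula let $l=\#\{r:x_r\ge c\}$ and $l'=\#\{r:x_r\ge c'\}$;
again $l'<l$. Now let $a,b$ be new increasing words, to be attached to $P$. The
boxes that $b$ adds to $P$ all lie in the first $l$ rows exactly when all
entries of $b$ exceed $1-u(c)$. The volume of such $b$, weighted by
$z^{|b|}$, is $e^{zu(c)}$. The same reasoning applies to $a$. Hence
$V_\lambda\EE_\lambda e^{z(u(c)+u'(c'))}$ is the weighted volume of triples
$(a,P,b)$ for which $\mu=\sh(aP)$ agrees with $\lambda$ below row $l'$ and
$\sh(Pb)$ agrees with $\lambda$ below row $l$.

Assume the first of these conditions, and put $\nu=\sh(aPb)$. For $r>l$ we have
$\nu_r\le\mu_{r-1}=\lambda_{r-1}$ and $\nu_{r+1}\le\mu_r=\lambda_r$. Part 4 then
gives $\sh(Pb)_r=\nu_r$. By part 1, the weighted volume is therefore
\[
\sum_{\lambda\prec\mu\prec\nu}z^{|\nu|-|\lambda|}V_\nu,
\]
where the first strip lies in rows $\le l'$ and the second in rows $\le l$.

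For functions $f_s$, summing over strips in the rows with $x_r\ge c$ gives
\[
\sum_{\mu}z^{|\mu|-|\lambda|}\det[f_s(\mu_r-r)]
=\det\big[\big((1-z1_{x\ge c}S)^{-1}f_s\big)(x_r)\big].
\]
Indeed, in each such row one sums over $x_r\le\mu_r-r<x_{r-1}$, and row
operations remove the upper limits. Apply this twice, starting with
$f_s(x)=1/(x+s)!$. Multiplication by $(x+K)!\sqrt w$ turns these $f_s$ into a
basis of $W$, and turns $1_{x\ge c}S$ into $X_c$.
\end{proof}

\section{Shuffles with Cuts: Asymptotics}\label{asymp}

Put $\delta=\sqrt n/K$, so that $m=\delta\sqrt n$. Until Theorem \ref{main} we
assume
\begin{equation}\label{regime}
\delta^2\log n\to0,\qquad m\text{ converges in }(0,\infty].
\end{equation}
An estimate holds \emph{in the bulk} if it is uniform for $c/\sqrt n$ in each
compact subset of $(-2,2)$. We write $\|\cdot\|$ for the norm of an operator,
$\|\cdot\|_2$ for its Hilbert-Schmidt norm, and $\Pi$ for the orthogonal
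projection onto $W$.

Let $(Jf)(x)=\sqrt{x+K+1}\,f(x+1)$. The lowering and raising relations for
Charlier polynomials read
\[
(J-\sqrt m)e_j=\sqrt j\,e_{j-1},\qquad (J^*-\sqrt m)e_j=\sqrt{j+1}\,e_{j+1}.
\]
Also $J^*J=x+K$. So $e_j$ has eigenvalue $j$ for the operator
\[
H=x+K+m-\sqrt m\,(J+J^*).
\]

Let $\EE_N$ denote expectation under $\bar R_{K,N}$, and let $\mathbf E$ be its
average over a Poisson $N$ of mean $n$. Under $\mathbf E$, the partition
$\lambda$ has probability $\det[e_{s-1}(x_r)]^2$. The $x_r$ then form a
determinantal process with kernel $\Pi$ \cite{J,BO}.

Lemma \ref{kernel} contains what we need about $\Pi$. The argument for part 1
is that of Borodin and Olshanski \cite{BO}.

\begin{lemma}\label{kernel}
\begin{enumerate}
\item If $x/\sqrt n\to\xi>-2$ and $r\ge1$ is fixed, then
$\Pi(x,x+r)\to\sin(r\varphi)/(\pi r)$, where
$\varphi=\arccos\min(\xi/2,1)$.
\item In the bulk, $\|X_c\|\le2/\sqrt n$ and
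$\|[\Pi,X_c]\|_2^2=O(n^{-1}\log n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Recentered at $x$, the operator $(H-K)/\sqrt n$ converges on finitely supported
vectors to $\xi-S-S^{-1}$. The limit is bounded and has no eigenvalues. So the
convergence holds in the strong resolvent sense, and the spectral projections
for $(-\infty,0)$ converge strongly. This is part 1.

In part 2 the bound on $\|X_c\|$ is clear. Choose $\eta>0$ with
$|c|\le(2-2\eta)\sqrt n$. Let $I=\{x:|x|\le(2-\eta)\sqrt n\}$ and
$\rho=e_{K-1}^2+e_K^2$. We first show that $\rho=O(n^{-1/2})$ on $I$. There the
eigenvalue equation for $e=e_{K-1}$ or $e_K$ has the form
\[
e(x+1)=t_xe(x)-(1+O(n^{-1/2}))e(x-1),
\]
with $|t_x|\le2-\eta/2$ and $t_{x+1}-t_x=O(n^{-1/2})$. The quantity
$e(x)^2-t_xe(x)e(x-1)+e(x-1)^2$ is comparable to $e(x)^2+e(x-1)^2$, and it
changes by a factor $1+O(n^{-1/2})$ at each step. So it has constant order on
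$I$. Its sum is $O(1)$, which gives the bound on $\rho$.

Write $X_c=DJ$ with $D(x)=1_{x\ge c}\,m^{-1/2}(x+K+1)^{-1}$. Then
$K\|D\|^2=O(1/n)$, and $[\Pi,X_c]=D[\Pi,J]+[\Pi,D]J$. The operator $[\Pi,J]$ has
rank one and norm $\sqrt K$, so $\|D[\Pi,J]\|_2^2=O(1/n)$. The
Christoffel-Darboux formula
\[
(x-y)\Pi(x,y)=\sqrt n\,\big(e_K(x)e_{K-1}(y)-e_{K-1}(x)e_K(y)\big)
\]
gives
\[
\|[\Pi,D]J\|_2^2\le n\sum_{x\ne y}\rho(x)\rho(y)
\Big(\frac{D(x)-D(y)}{x-y}\Big)^2(y+K+1).
\]
Pairs in $I$ on opposite sides of the jump of $D$ contribute
$O(K\|D\|^2\log n)$. All other pairs satisfy
$|D(x)-D(y)|=O(\|D\|\,|x-y|/\sqrt n)$. They contribute $O(K\|D\|^2)$, because
$\sum\rho=2$ and $\sum_y(y+K)e_j(y)^2=j+m$.
\end{proof}

For $|z|\le\sqrt n/4$ define
\[
\Lambda_c(z)=-\log\det(1-z\Pi X_c\Pi)=\sum_{r\ge1}\frac{z^r}r\,\tau_r(c),
\qquad\tau_r(c)=\tr\,(\Pi X_c\Pi)^r.
\]
Put $\theta_c=\Lambda_c'(m)$, and let
\[
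\omega(\xi)=\frac{\sqrt{4-\xi^2}}{2\pi},\qquad
\upsilon(\xi)=\frac{(4-\xi^2)^{3/2}}{12\pi}.
\]

\begin{lemma}\label{Lambda}
In the bulk, with $\xi=c/\sqrt n$ and $z=O(m)$, the following hold.
\begin{enumerate}
\item $\theta_c=\int_\xi^2\omega+o(1)$ and
$\sqrt n\,\Lambda_c''(z)=\upsilon(\xi)+o(1)$.
\item Both $\sqrt n\,(\theta_c-\theta_{c+1})$ and
$\delta^{-1}(\Lambda_c(m)-\Lambda_{c+1}(m))$ equal $\omega(\xi)+o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
At most $|\lambda|/y$ of the $x_r$ exceed $y>0$, so
$\sum_{x>y}\Pi(x,x)\le n/y$. Hence $\|X_c\Pi\|_2^2=O(n^{-1/2})$, and
$|\tau_r(c)|\le O(n^{-1/2})(2/\sqrt n)^{r-2}$ for $r\ge2$. It follows that
$\theta_c=\tau_1(c)+O(\delta)$ and
$\Lambda_c''(z)=\tau_2(c)+O(\delta/\sqrt n)$. Using part 2 of Lemma
\ref{kernel} for the error term, we have
\begin{align*}
\tau_1(c)&=\sum_{x\ge c}\frac{\Pi(x,x+1)}{\sqrt{m(x+K+1)}},\\
\tau_2(c)&=\sum_{x\ge c}\frac{\Pi(x,x+2)}{m\sqrt{(x+K+1)(x+K+2)}}
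+O\Big(\frac{\log n}n\Big).
\end{align*}
The tails of these sums are controlled by the first sentence of the proof and
the inequality $2|\Pi(x,y)|\le\Pi(x,x)+\Pi(y,y)$. So part 1 of Lemma
\ref{kernel} gives $\tau_1(c)=\int_\xi^2\omega+o(1)$ and
$\sqrt n\,\tau_2(c)=\frac12\int_\xi^2t\,\omega(t)\,dt+o(1)=\upsilon(\xi)+o(1)$.

For part 2, the operator $X_c-X_{c+1}$ has rank one and norm at most
$2/\sqrt n$. Thus $|\tau_r(c)-\tau_r(c+1)|\le r(2/\sqrt n)^r$, and the terms with
$r\ge2$ contribute $O(\delta)$ to both expressions. The term $r=1$ contributes
$\Pi(c,c+1)+o(1)=\omega(\xi)+o(1)$.
\end{proof}

Proposition \ref{conc} is the central estimate. It says that the determinants
of Theorem \ref{det} hardly depend on the shape.

\begin{prop}\label{conc}
Uniformly for $c,c'$ in the bulk and complex $z=O(m)$,
\begin{gather*}
\EE_n\big|e^{\Lambda_c(m)+\Lambda_{c'}(m)}
F_{(1-mX_{c'}^*)(1-mX_c^*)}-1\big|\to0,\\
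\EE_n\big|e^{-\Lambda_c(z)-\Lambda_{c'}(z)}
F_{(1-zX_{c'})^{-1}(1-zX_c)^{-1}}-1\big|\to0.
\end{gather*}
\end{prop}

\begin{proof}
Let $T=T_1T_2$ be either product, and let a subscript $W$ denote compression to
$W$. By Lemma \ref{kernel}, each $T_i^{\pm1}$ is within $O(\delta)$ of the
identity in norm. Its commutator with $\Pi$ has Hilbert-Schmidt norm
$O(\delta\sqrt{\log n})=o(1)$.

The difference $T_W-(T_1)_W(T_2)_W=\Pi T_1(1-\Pi)T_2\Pi$ therefore has trace
norm $o(1)$. Hence $\det T_W\sim\det(T_1)_W\det(T_2)_W$. In the same way,
$\det(T_i)_W\det(T_i^{-1})_W\to1$. So it suffices to prove $\EE_n|F-1|\to0$ for
$F=F_T/\det T_W$.

The Cauchy-Binet formula gives $\mathbf EF_T=\det T_W$ and
$\mathbf E|F_T|^2=\det(T^*T)_W$. With $Y=(1-\Pi)T\,T_W^{-1}$, defined on $W$, we
obtain
\begin{equation}\label{var}
\mathbf E|F-1|^2=\det(1+Y^*Y)-1\le e^{\|Y\|_2^2}-1=o(1).
\end{equation}

It remains to remove the Poissonization. Let $\kappa=\kappa_K$ be the kernel
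\eqref{kappa}. Then
\[
\EE_N|F-1|\le\EE_{N+1}|F-1|+\EE_N|\kappa F-F|.
\]
Iterate this from $n$ to $N$ and average over $n\le N\le n+\sqrt n$. Each such
$N$ has Poisson weight at least $\gamma/\sqrt n$, so
\begin{equation}\label{dep}
\EE_n|F-1|=O\big(\mathbf E|F-1|+\sqrt n\,\mathbf E|\kappa F-F|\big).
\end{equation}

For an operator $Z$, let $\widehat Z$ be the sum of its actions on the $K$
variables of an antisymmetric function. One always has
$\|\widehat Z\|\le K\|Z\|$. If $Z$ has rank one then
$\|\widehat Z\|\le\|Z\|$, since $\widehat Z$ is an interior product followed by
an exterior product.

Let $\Omega=\det[e_{s-1}(x_r)]$, which is a constant multiple of
$s_\lambda(1^K)\prod_r\sqrt{w(x_r)}$. From \eqref{kappa} we get
$\widehat J(F\Omega)=K\sqrt m\,(\kappa F)\Omega$. On the other hand, $F\Omega$ is
a multiple of $Te_0\wedge\dots\wedge Te_{K-1}$, and $J$ preserves $W$ and has
trace $K\sqrt m$ there. Therefore
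\[
K\sqrt m\,(\kappa F-F)\,\Omega=\widehat Z(F\Omega),\qquad Z=[J,T]T^{-1}.
\]

Here $Z$ is a sum of two terms. Each is $O(m)$ times a commutator of the form
$[J,X_c]$ or $[J,X_c^*]$, multiplied on both sides by operators of bounded
norm. With $D$ as in the proof of Lemma \ref{kernel}, direct calculation gives
\[
[J,X_c^*]=m^{-1/2}1_{x=c},\qquad [J,X_c]=(D(x+1)-D(x))J^2.
\]
Each of these is a rank one operator of norm $O(m^{-1/2})$ plus an operator of
norm $O(m^{-1/2}/K)$. So $\|\widehat Z\|=O(\sqrt m)$, and
$\mathbf E|\kappa F-F|=O(1/K)$. The last term of \eqref{dep} is thus
$O(\delta)$, and \eqref{var} completes the proof.
\end{proof}

Theorem \ref{main} locates the point at which the two deformations merge.

\begin{theorem}\label{main}
Let $n\to\infty$.
\begin{enumerate}
\item If $k/\sqrt{n\log n}\to\infty$, then
$\|\bar C_{k,n}-\bar R_{k,n}\|\to0$.
\item If $2\le k\le(1-\epsilon)\sqrt n$ for a fixed $\epsilon>0$, then
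$\|\bar C_{k,n}-\bar R_{k,n}\|\to1$.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with part 1. When $m\to0$ it follows from the bound $n/(4k)$ of
\cite{F2}. Passing to subsequences, we may therefore assume \eqref{regime}. We
shall prove that
\begin{equation}\label{claim}
\EE_n\big(m-1+e^{-m}-e^m\mathcal B\big)_+=o(m).
\end{equation}
This suffices. Indeed, Proposition \ref{decomp} and Lemma \ref{neighbor} give
\[
\bar C_{k,n}=\frac{1-e^{-m}+(1+o(1))e^m\mathcal B}{m}\,\bar R_{K,n}
\]
up to an error $o(1)$ in $\ell^1$. So \eqref{claim} implies
$\sum_\lambda(\bar R_{K,n}-\bar C_{k,n})_+\to0$, and Lemma \ref{neighbor} lets us
replace $K$ by $k$.

\smallskip
\emph{A minorant.} Let $g(x)=e^{-x}1_{x>0}$ and fix a small $\eta>0$. As is
customary in local limit theorems, we take a continuous $g_-\le g$ such that
$\int(g-g_-)\le\eta$, $g_-(x)=O(1/(1+x^2))$, and the Fourier transform
$\hat g_-$ is supported in an interval $[-B,B]$.

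To construct it, first approximate $g$ from below in $L^1$ by a smooth $g_0$ of
compact support. The function
$\chi(x)=\frac{\sin^2x}{x^2}+\frac{\sin^2(x-1)}{(x-1)^2}$ is band-limited and
comparable to $1/(1+x^2)$. For any $t>0$ there is a real band-limited Schwartz
function $g_1$ with $|g_1-g_0|\le t\chi$. Take $g_-=g_1-t\chi$ with $t$ small.

\smallskip
\emph{A grid.} Fix $0<\varepsilon<2\pi/B$ so small that
$\varepsilon/m\le\eta/2$ for large $n$, and fix a large $\Gamma$. Put
$s_j=j\varepsilon/m$. For $s_j\in[\eta/2,1-\eta/2]$, Lemma \ref{Lambda} provides
a decreasing sequence of integers $c_j$ in the bulk with
\[
m\theta_{c_j}=ms_j+o(1),\qquad
\Lambda_{c_{j+1}}(m)-\Lambda_{c_j}(m)=\varepsilon+o(1).
\]
Put $y_{jj'}=m(s_j+s_{j'}-1)$ and $\Delta=1+mn^{-1/4}$. Let $\mathcal J$ be the
set of pairs $(j,j')$ with
\[
s_j,s_{j'}\in[\eta,1-\eta],\qquad |s_j-s_{j'}|\ge\eta,\qquad
|y_{jj'}|\le\Gamma\Delta.
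\]
If $m\to\infty$, we also require $s_j$ to be at distance at least $2\eta$ from
$0$, $\frac12$ and $1$. Then $|\mathcal J|=O(m\Delta)$.

By Biane's theorem \cite[Theorem 3]{B}, since $\sqrt n/K\to0$, the rescaled
diagram converges uniformly in probability to the Plancherel limit shape. That
curve has slope strictly between $-1$ and $1$ on $(-2,2)$. So with probability
tending to $1$, the hypothesis of Theorem \ref{det} holds at once for all pairs
of contents used below. We work on this event, whose complement contributes
$o(m)$ to \eqref{claim}. We write $o_1(t)$ for a random error whose $L^1$ norm
on this event is $o(t)$, uniformly over $\mathcal J$.

Let $\mathcal L_{jj'}=\Lambda_{c_j}(m)+\Lambda_{c_{j'}}(m)$, and define
\begin{align*}
p_{jj'}&=e^{\mathcal L_{jj'}}\,
\PP_\lambda(c_{j+1}<\alpha\le c_j,\ c_{j'+1}<\beta\le c_{j'}),\\
q_{jj'}&=e^{m-\mathcal L_{jj'}}\,\PP_\lambda(u(c_j)+u'(c_{j'})>1).
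\end{align*}
The thresholds are nonincreasing, so
$e^m\mathcal B\ge\sum_{\mathcal J}p_{jj'}q_{jj'}$.

\smallskip
\emph{The two factors.} Inclusion-exclusion, Theorem \ref{det} and Proposition
\ref{conc} give
\[
p_{jj'}=(1-e^{-\varepsilon})^2+o_1(1).
\]
With $U=u(c_j)+u'(c_{j'})$ we have $1_{U>1}\ge e^{m(U-1)}g_-(m(U-1))$. Hence
\begin{equation}\label{four}
q_{jj'}\ge\frac1{2\pi}\int_{-B}^B\hat g_-(t)\,
e^{-\mathcal L_{jj'}-imt}\,\EE_\lambda e^{(m+imt)U}\,dt.
\end{equation}
Put $\sigma_j^2=2m^2n^{-1/2}\upsilon(c_j/\sqrt n)$, so that $1+\sigma_j$ is
comparable to $\Delta$. For $|t|\le B$, Taylor's formula and Lemma
\ref{Lambda} give
\begin{multline*}
\Lambda_{c_j}(m+imt)+\Lambda_{c_{j'}}(m+imt)-\mathcal L_{jj'}-imt\\
=ity_{jj'}-\tfrac12\sigma_j^2t^2+o(1+\sigma_j^2t^2).
\end{multline*}
If $m\to\infty$, this uses $s_{j'}=1-s_j+o(1)$, which forces
$c_{j'}=-c_j+o(\sqrt n)$. If $m$ is bounded, all second order terms are $o(1)$.

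Now $\int_{-B}^B(1+\sigma_j^2t^2)e^{-\sigma_j^2t^2/4}dt=O(1/\Delta)$. So Theorem
\ref{det} and Proposition \ref{conc} turn \eqref{four} into
\[
q_{jj'}\ge\phi_{jj'}+o_1(1/\Delta),\qquad
\phi_{jj'}=\EE\,g_-(y_{jj'}+\sigma_j\mathcal N)=O(1/\Delta),
\]
where $\mathcal N$ is standard normal. Since $p_{jj'}q_{jj'}\ge0$, the variable
\[
\Delta\big((1-e^{-\varepsilon})^2\phi_{jj'}-p_{jj'}q_{jj'}\big)_+
\]
is bounded. It tends to $0$ in probability, uniformly over $\mathcal J$, and so
it is $o_1(1)$. Summing over $\mathcal J$ yields
\begin{equation}\label{sum}
e^m\mathcal B\ge(1-e^{-\varepsilon})^2\sum_{\mathcal J}\phi_{jj'}+o_1(m).
\end{equation}

\smallskip
\emph{The sum.} Suppose first that $m$ is bounded, and take $\Gamma>\lim m$.
Then $\sigma_j\to0$. Up to $o(1)$, the quantity
$\varepsilon^2\sum_{\mathcal J}\phi_{jj'}$ is a Riemann sum for
$m^2\iint g_-(m(s+s'-1))\,ds\,ds'$, taken over the unit square less a set of
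area $O(\eta)$. Over the full square, with $g$ in place of $g_-$, this integral
is $m-1+e^{-m}$. Letting $n\to\infty$, then $\varepsilon\to0$, then $\eta\to0$
in \eqref{sum} proves \eqref{claim}.

Suppose next that $m\to\infty$. There are $(1-8\eta+o(1))m/\varepsilon$
admissible values of $j$. For each of them, every $j'$ with
$|y_{jj'}|\le\Gamma\Delta$ is allowed. Since $\varepsilon<2\pi/B$, Poisson
summation gives
\[
\varepsilon\sum_{j'\in\mathbb Z}\phi_{jj'}=\int g_-\ge1-\eta.
\]
The terms with $|y_{jj'}|>\Gamma\Delta$ contribute $O(1/\Gamma)$, by the decay of
$g_-$ and the bound $\sigma_j=O(\Delta)$. Letting $n\to\infty$, then
$\Gamma\to\infty$, $\varepsilon\to0$ and $\eta\to0$ proves \eqref{claim} again.
This finishes part 1.

\smallskip
For part 2, note that $\bar R_{k,n}$ lives on diagrams with at most $k$ rows. It
is enough to show that a uniform cyclic word usually has a decreasing
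subsequence of length $k+1$.

Join lines $k$ and $0$. The resulting $k$-line word has density at most $k$ with
respect to a uniform one. With real entries, it thus has density
$O(k\sqrt n)$ with respect to $k$ independent Poisson processes of rate $n/k$ on
$[0,1]$.

Starting from $1$, move down to the next point of the joined line, then to the
next lower point of each of the lines $1,\dots,k-1$ in turn, and finally to the
next lower point of the joined line. For the Poisson processes, these $k+1$
steps are independent exponentials. The procedure therefore fails with the
probability that a Poisson variable of mean $n/k$ is at most $k$, which is at
most $e^{-\gamma\sqrt n}$. So for a cyclic word it fails with probability
$O(ne^{-\gamma\sqrt n})$.

If $n_k\ge1$, the maximum of the joined line lies in line $0$ and its minimum
lies in line $k$. Success then gives the required subsequence. Finally,
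$\PP(n_k=0)=\EE[1/(n_0+n_k)]\le k/n\to0$.
\end{proof}

We now give two corollaries. Corollary \ref{lis} answers the question left
open in \cite{F2}: with cuts, just as without them, the longest increasing
subsequence becomes random at $\frac56\log_2n$ shuffles. Let $F_{TW}$ be the
Tracy-Widom distribution function, which is the limit for uniform permutations.

\begin{cor}\label{lis}
If $n^{5/6}/k\to\tau\in[0,\infty)$, then for every real $t$,
\[
C_{k,n}\big(L\le2\sqrt n+tn^{1/6}\big)\to F_{TW}(t-\tau).
\]
\end{cor}

\begin{proof}
In this range, Johansson \cite{J} proved that $(L-2\sqrt n-n/k)/n^{1/6}$ has
limit law $F_{TW}$ under $R_{k,n}$; see also \cite[Section 2]{F2}. Apply Theorem
\ref{main}.
\end{proof}

Corollary \ref{shape} concerns the entire shape. For riffle shuffles, the scale
$k\asymp n$ is familiar from \cite{CHW,OW}. At this scale the decks $R_{k,n}$
and $C_{k,n}$ have not merged, so the bounds of \cite{F2} cannot transfer the
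profile.

\begin{cor}\label{shape}
If $n/k\to\tau\in[0,\infty)$, then
$\|\bar C_{k,n}-M_n\|\to\PP(|\mathcal N|\le\tau/\sqrt8)$.
\end{cor}

\begin{proof}
By Theorem \ref{main} we may replace $\bar C_{k,n}$ by $\bar R_{k,n}$. Under
$M_n$, Kerov's central limit theorem \cite{IO} shows that
$n^{-1}\sum c(\square)$ tends in law to $\mathcal N/\sqrt2$. With high
probability $\max|c(\square)|\le3\sqrt n$, and the limit shape gives
$n^{-2}\sum c(\square)^2\to\frac12$ in probability. By \eqref{SW},
$\log(\bar R_{k,n}/M_n)$ tends in law to $Y=\tau\mathcal N/\sqrt2-\tau^2/4$. The
distance tends to $\EE(1-e^Y)_+$, which is the stated value.
\end{proof}

\section{Affine Shuffles}\label{affine}

We first compare $A_{k,n}$ with $C_{k,n}$ on permutations. Theorem
\ref{affperm} covers every $k$, and places the transition at $k\sim n/\log n$.

\begin{theorem}\label{affperm}
Uniformly in $k$,
\begin{align*}
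\|A_{k,n}-C_{k,n}\|&=\sum_{j=0}^k(-1)^j\binom nj\Big(1-\frac jk\Big)^{n-1}
+O\Big(\frac1n\Big)\\
&=\exp(-ne^{-n/k})+o(1).
\end{align*}
\end{theorem}

\begin{proof}
Let $s=k-cd(\pi)\ge1$ and $t=\min(n,s)$. For a common divisor $r\ge2$ of $n$ and
$s$ we have $\binom{(n+s)/r}{n/r}\le\binom{n+s}n^{1/2}$. Bounding each Ramanujan
sum by its number of terms gives
\[
\Big|\frac{A_{k,n}(\pi)}{C_{k,n}(\pi)}-1\Big|
\le(t-1)\binom{n+t}t^{-1/2}=O(1/n).
\]
If $s=0$, the ratio $A_{k,n}(\pi)/C_{k,n}(\pi)$ is $0$ or $n$, and the second
case has $C_{k,n}$-probability at most $1/n$. If $s<0$, both measures vanish.
Hence
\[
\sum_\pi(C_{k,n}-A_{k,n})_+=C_{k,n}(cd=k)+O(1/n).
\]

Rotating $n$ to the last position shows that the permutations with $cd=k$ are
$n$ times as many as the elements of $S_{n-1}$ with $k-1$ descents. The
classical formula for Eulerian numbers now gives the first equality.

The $j$th term of the sum is at most $(ne^{-(n-1)/k})^j/j!$ in absolute value.
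So dominated convergence gives the second equality when $ne^{-n/k}$ is bounded.
The sum is also the probability that $n$ random arcs of length $1/k$ cover a
circle of length $1$ \cite[I.9]{Fe}. It is therefore nonnegative and
nonincreasing in $k$, which handles the case $ne^{-n/k}\to\infty$.
\end{proof}

Theorem \ref{affmain} shows that the shapes again merge much earlier.

\begin{theorem}\label{affmain}
Both parts of Theorem \ref{main} hold with $\bar A_{k,n}$ in place of
$\bar C_{k,n}$.
\end{theorem}

\begin{proof}
For part 1 it is enough to show $\|\bar A_{k,n}-\bar C_{k,n}\|\to0$. By Theorem
\ref{affperm} we may assume $k\le n$. Take a uniform cyclic word, with shape
$\lambda$. Lemma \ref{model} gives
\begin{equation}\label{aff}
\|\bar A_{k,n}-\bar C_{k,n}\|\le\sum_{1\le t\le n/2}
\EE\,\big|\EE[e^{2\pi it\Sigma/n}\mid\lambda]\big|.
\end{equation}

By part 1 of Lemma \ref{known}, products of two increasing words of lengths $p$
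and $q$ run once through the tableaux of shapes $(p+q-j,j)$ with
$j\le\min(p,q)$. This description is symmetric in $p$ and $q$. So the joint law
of $\lambda$ and the line lengths is invariant under permuting
$n_1,\dots,n_{k-1}$.

Let $I=\lfloor(k-1)/2\rfloor$, and pair line $I+j$ with line $I+1-j$ for
$1\le j\le I$. Fix $t$, and put $\xi=t/n$ and $\vartheta_j=2\pi(2j-1)\xi$.
Averaging over swaps within the pairs bounds the $t$th term of \eqref{aff} by
\[
\EE\prod_{j=1}^I\big|\cos\big(\vartheta_j(n_{I+j}-n_{I+1-j})/2\big)\big|.
\]
The lengths $n_1,\dots,n_{k-1}$ have density $O(\sqrt n)$ with respect to
independent Poisson variables of mean $(n-1)/k$. By Cauchy-Schwarz, the square
of this bound is at most
\begin{equation}\label{prod}
O(\sqrt n)\prod_{j=1}^I\frac{1+\exp(-2(1-\cos\vartheta_j)(n-1)/k)}2.
\end{equation}

We claim that a fixed proportion of the $j$ satisfy
$1-\cos\vartheta_j\ge\gamma k^2/n^2$. If $\xi\le1/(4I)$, all $j>I/2$ do. If
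$1/(4I)<\xi\le\frac12$, the average of the $\cos\vartheta_j$ is
$\sin(4\pi I\xi)/(2I\sin2\pi\xi)\le\frac12$, which again gives the claim. Hence
\eqref{prod} is $O(\sqrt n\,e^{-\gamma k^2/n})$. This is smaller than any power
of $n$, and part 1 follows.

For part 2, consider the procedure in the proof of Theorem \ref{main}. Given
$n\mid\Sigma$, it fails with probability $O(n^2e^{-\gamma\sqrt n})$. It remains
to bound $\PP(n_k=0\mid n\text{ divides }\Sigma)$. This is at most $k$ times the
probability that $n$ divides a sum of $n$ independent uniform elements of
$\{0,\dots,k-1\}$. For $|\xi|\le\frac12$ we have
\[
\Big|\frac{\sin\pi k\xi}{k\sin\pi\xi}\Big|\le e^{-\gamma\min(1,k^2\xi^2)}.
\]
So by Fourier inversion the conditional probability is
$O(k/n+n^{-1/2})=o(1)$.
\end{proof}

Combining Theorem \ref{affmain} with Section \ref{asymp} gives the following.

\begin{cor}
Corollaries \ref{lis} and \ref{shape} hold with $A_{k,n}$ in place of
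$C_{k,n}$. In particular, affine $2$-shuffles randomize the longest increasing
subsequence at $\frac56\log_2n$ steps, and the RSK shape at $\log_2n$ steps.
\end{cor}

\end{document}
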